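\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\ccc{\mathbb{C}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cll{\mathcal{L}}
\def\clo{\mathcal{O}}
\def\p{\partial}
\def\ud{\mathrm{d}}
\def\ep{\epsilon}
\def\Rm{\mathrm{Rm}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Flatness and Rigidity of Degenerate Three-Forms on Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Fei, an $F$-harmonic 3-form in the orbit $\clo_0^+$ foliates a symplectic 6-manifold by Lagrangian leaves carrying Monge-Amp\`ere metrics. We prove that all leaves are flat whenever the form is a limit, on any open set, of Calabi-Yau structures on a closed manifold. If the convergence is smooth on the whole manifold and the singularities have finite order, then the manifold is finitely covered by a torus. In contrast, every germ of such a form is a limit of Calabi-Yau germs. We also show by examples that such limits need not have the properties suggested by the SYZ conjecture.
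\end{abstract}

\section{Introduction}

A Calabi-Yau structure on a symplectic 6-manifold is determined by one real 3-form, the real part of its holomorphic volume form \cite{H}. Fei \cite{F1} proposed to study degenerations through the unstable limits of these forms. A limit in the orbit $\clo_0^+$ defines a Lagrangian foliation, and the main theorem of \cite{F1} equips every leaf with two dual Hessian structures whose potentials solve a real Monge-Amp\`ere equation. The leaves have nonnegative Ricci curvature, and the compact ones are flat. The sequel \cite{F2} develops the case of torus fibrations in connection with the Strominger-Yau-Zaslow (SYZ) conjecture \cite{SYZ}.

In this paper, we ask which of these geometries actually occur as limits. Every germ does (Theorem \ref{local}), so Fei's theorem is optimal as a local statement. For closed Calabi-Yau manifolds much more is true. If the forms converge in $C^1$ on an arbitrary open set, then \emph{every} leaf is flat, with no compactness or completeness assumption on the leaf (Theorem \ref{flat}). Consequently the two Hessian structures coincide, the foliation is Riemannian, and the limit is locally the canonical structure on the cotangent bundle of a Riemannian 3-manifold.

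We then turn to the setting of \cite[Section 4]{F1}, where the convergence is smooth on the whole closed manifold and the foliation may be singular. Its singular set is the zero set of a 3-form $F$. If these zeros have finite order, for instance if the limit is real analytic, we prove that the Calabi-Yau metrics themselves are flat (Theorem \ref{rigid}). In particular no threefold with holonomy $\mathrm{SU}(3)$ degenerates in this way. If there are no singularities, the limit is a constant form on a torus, up to a finite cover (Theorem \ref{linear}). We have not been able to remove the finite order hypothesis.

Our proofs use the Chern-Weil formula for the $L^2$ norm of the curvature, Calabi's third order estimate \cite{Ca}, and the idea of Singer \cite{Si} and Nomizu \cite{No} of recovering isometries from curvature jets. Flatness theorems in a similar spirit were obtained by Filip-Tosatti \cite{FT} for Ricci-flat metrics under automorphisms of K3 surfaces, and by Podest\`a \cite{Po} for a fixed compact K\"ahler manifold with a minimal Riemannian Lagrangian foliation. Calabi-Yau germs around a prescribed real analytic 3-manifold were constructed by Bryant \cite{Br}.

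This paper is organized as follows. Section 2 collects the facts we need about 3-forms and gives local normal forms. Section 3 proves the flatness of the leaves, and Section 4 proves the rigidity theorems. In Section 5 we realize all germs as limits and give two examples related to the SYZ conjecture.

\section{Three-forms and Lagrangian foliations}

Let $(M,\omega)$ be a connected symplectic 6-manifold. As in \cite{F1}, a primitive 3-form $\varphi$ determines an endomorphism $K$, a primitive 3-form $F$, a function $Q$ and a symmetric tensor $q$ by
\begin{gather*}
\iota_{KX}\frac{\omega^3}{3!}=-\iota_X\varphi\wedge\varphi,\qquad \iota_XF=-2\iota_{KX}\varphi,\\
Q\frac{\omega^3}{3!}=-\varphi\wedge F,\qquad q(X,Y)=\omega(X,KY).
\end{gather*}
All four are polynomial in $\varphi$. The form $\varphi$ is \emph{$F$-harmonic} if $\ud\varphi=\ud F=0$.

\begin{dfn}
A \emph{Calabi-Yau form} is the real part $\varphi$ of a nonzero parallel $(3,0)$-form $\varphi+i\hat\varphi$ for a Ricci-flat K\"ahler structure $(g,J)$ with K\"ahler form $\omega$. We write $\ep$ for the constant $\frac12|\varphi|_g^2$.
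\end{dfn}

For a Calabi-Yau form we have, by \cite[Section 2]{F1},
\begin{equation}\label{cy}
K=\ep J,\qquad q=\ep g,\qquad F=2\ep\hat\varphi,\qquad Q=-4\ep^2.
\end{equation}
In particular it is $F$-harmonic. On an oriented Lagrangian submanifold $\Sigma$, comparing norms gives
\begin{equation}\label{phase}
(F-2i\ep\varphi)|_\Sigma=\sqrt2\,e^{i\theta}\,\mathrm{vol}(q|_\Sigma).
\end{equation}
For any constant multiple of $g$, the mean curvature vector of $\Sigma$ is $J\nabla\theta$ \cite{HL}. The Gauss equation for the second fundamental form $A$ then reads, in an orthonormal frame $e_i$ of $\Sigma$,
\begin{equation}\label{gauss}
|A|^2=\sum_{i,j}\Rm(e_i,e_j,e_j,e_i)+|\nabla\theta|^2-\mathrm{Scal}_\Sigma.
\end{equation}
If $M$ is closed, the Chern-Weil formula \cite[Chapter 2]{Be} gives
\begin{equation}\label{cw}
\int_M|\Rm(g)|^2\,\omega^3=C_0\,c_2(M)\cdot[\omega]
\end{equation}
with a universal $C_0>0$. The right hand side depends only on $\omega$, because the space of compatible almost complex structures is connected.

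In Darboux coordinates with $\omega=\sum\ud x_j\wedge\ud y^j$, put
\[\nu=\ud y^1\wedge\ud y^2\wedge\ud y^3,\qquad\sigma_j=\iota_{\p/\p y^j}\nu.\]
Repeated indices are summed. The symplectic orbit of $\ud x_j\wedge\sigma_j$ is denoted by $\clo_0^+$. By the classification recalled in \cite[Section 2]{F1}, it is characterized by $Q=0$, $F\neq0$ and $q\geq0$. A form is \emph{of type $\clo_0^+$} if it lies in this orbit at every point. The theorem we shall strengthen is the following.

\begin{thm}[Fei {\cite[Section 4]{F1}}]\label{fei}
Let $\varphi$ be $F$-harmonic of type $\clo_0^+$. Then $\cll=\ker K=\im K=\ker F$ is a Lagrangian foliation. On each leaf, the metric $g_\cll(KX,KY)=q(X,Y)$ is Hessian with parallel volume form for two dual flat connections, $D$ and the Bott connection $\nabla^B$. Its Ricci curvature is nonnegative, and its scalar curvature is $\frac14|Dg_\cll|^2=\frac14|\nabla^Bg_\cll|^2$. Compact leaves are flat.
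\end{thm}

Near any point there are Darboux coordinates in which the leaves are the level sets of $y$ \cite{We}. We call them \emph{adapted}. The $x_j$ are then affine coordinates for $\nabla^B$. At the model form one has $F=4\nu$ and $q=2\sum(\ud y^j)^2$. Applying a linear symplectic map that preserves $\cll$, we find in adapted coordinates
\begin{equation}\label{H}
\begin{gathered}
\varphi=H^{ij}\ud x_i\wedge\sigma_j+c\,\nu,\qquad F=4\det H\,\nu,\\
q=2\det H\,(H^{-1})_{jk}\,\ud y^j\ud y^k,\qquad g_\cll=\frac{H^{ij}\ud x_i\ud x_j}{2\det H},
\end{gathered}
\end{equation}
where $H$ is symmetric and definite.

\begin{prop}\label{normal}
A form $\varphi$ of type $\clo_0^+$ is $F$-harmonic if and only if, in suitable local Darboux coordinates,
\[\varphi=\ud(u_{x_j}\sigma_j),\qquad (u_{x_ix_j})>0,\qquad\det(u_{x_ix_j})=1\]
for a function $u(x,y)$.
\end{prop}
\begin{proof}
Suppose $\varphi$ is $F$-harmonic. Since $\ud F=0$, the function $\det H$ depends only on $y$. Changing the coordinates $y$, and $x$ by the cotangent lift, we arrange $\det H=1$, so $H>0$. The equation $\ud\varphi=0$ says
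\[\p_{x_k}H^{ij}=\p_{x_i}H^{kj},\qquad\p_{x_i}c=\p_{y^j}H^{ij}.\]
Hence $H^{ij}=u_{x_ix_j}$ and $c=u_{x_jy^j}+c_0(y)$. Adding to $u$ a term $x_1b(y)$ with $\p_{y^1}b=c_0$ removes $c_0$. The converse follows from (\ref{H}).
\end{proof}

Let $(B,h)$ be an oriented Riemannian 3-manifold and $\lambda=x_j\ud y^j$ the tautological 1-form on $T^*B$. The \emph{cotangent model} is the pair $\omega=\ud\lambda$, $\varphi=\ud(*_h\lambda)$. Up to sign conventions, it is the case $C=0$ of the last example in \cite[Section 4]{F1}.

\begin{prop}\label{model}
Let $\varphi$ be $F$-harmonic of type $\clo_0^+$ on an open set $U$, with flat leaves. Then $D=\nabla^B$, and $q$ descends to a Riemannian metric on each local leaf space. The pair $(\omega,\varphi)$ is locally isomorphic to the cotangent model with $h=q/2$. Moreover $c_2(M)|_U=0$ in real cohomology.
\end{prop}
\begin{proof}
Use the coordinates of Proposition \ref{normal}. The scalar curvature formula of Theorem \ref{fei} shows that $D$ and $\nabla^B$ are both the Levi-Civita connection and that $H=H(y)$. Thus $h=q/2$ descends, and $*_h\lambda=H^{ij}x_i\sigma_j$. The difference $\varphi-\ud(*_h\lambda)$ is closed and is a multiple of $\nu$, so it equals $c_1(y)\nu$. The symplectic translation $x\mapsto x+\nabla f(y)$ changes $\ud(*_h\lambda)$ by $\p_j(H^{ij}\p_if)\nu$. Solving a linear elliptic equation locally therefore removes $c_1$.

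Finally $TU\cong(TU/\cll)\otimes\ccc$, so $c_2=-p_1(TU/\cll)$. The Levi-Civita connection of $h$ defines a connection on $TU/\cll$ which is locally pulled back from a 3-manifold. Its Pontryagin 4-form vanishes.
\end{proof}

\section{Flatness of the leaves}

From now on $\varphi_n$ denotes a sequence of Calabi-Yau forms. Their associated quantities carry the index $n$, which we drop when there is no ambiguity.

\begin{thm}\label{flat}
Let $M$ be closed, and let $\varphi_n$ be Calabi-Yau forms on $(M,\omega)$. Suppose that on some open set $U$ they converge in $C^1_{\mathrm{loc}}$ to a smooth form $\varphi$ of type $\clo_0^+$. Then $\varphi$ is $F$-harmonic and every leaf of $\cll$ is flat. In particular, all conclusions of Proposition \ref{model} hold.
\end{thm}
\begin{proof}
The $F$-harmonic equations pass to $C^1$ limits, and $\ep_n\to0$ by (\ref{cy}). Work in a relatively compact chart adapted to $\varphi$, and set
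\[Y_j=\p/\p y^j,\qquad V_j=K_nY_j,\qquad E_j=\ep Y_j,\qquad a_{jk}=q_n(Y_j,Y_k).\]
The fields $Y_j,V_j$ converge in $C^1$ to a frame, in which the $V_j$ span $\cll$. The matrix $a$ converges in $C^1$ to the positive definite matrix $g_\cll(V_j,V_k)$. Since the $Y_j$ span a Lagrangian plane, the metric $\hat g=g_n/\ep=q_n/\ep^2$ satisfies
\[\hat g(V_j,V_k)=\hat g(E_j,E_k)=a_{jk},\qquad\hat g(E_j,V_k)=0.\]

Write $[Y_j,V_k]=\alpha_{jk}^lY_l+\beta_{jk}^lV_l$. The $\beta_{jk}^l$ are bounded. Also $\alpha_{jk}^l\to0$ uniformly, because $Y_j$ preserves $\cll$. The integrability of $J_n$ gives $[V_j,V_k]=K_n([V_j,Y_k]+[Y_j,V_k])$. Since $K_nV_l=-\ep E_l$, we obtain
\begin{gather*}
[E_j,E_k]=0,\qquad[E_j,V_k]=\alpha_{jk}^lE_l+\ep\beta_{jk}^lV_l,\\
[V_j,V_k]=(\alpha_{jk}^l-\alpha_{kj}^l)V_l-\ep(\beta_{jk}^l-\beta_{kj}^l)E_l.
\end{gather*}
Thus all structure functions of the frame $(E,V)$ tend to zero uniformly, and so do the derivatives $E_l(a_{jk})$. In particular the limits of the $V_j$ are commuting coordinate fields on each leaf.

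By the Koszul formula, all connection coefficients of $\hat g$ in this frame are bounded. The $E$-components of $\hat\nabla_{V_i}V_j$ tend to zero. Its $V$-components $\Gamma_{ij}^l$ converge uniformly to the Christoffel symbols of $g_\cll$. Hence the $V_l$-component of $\hat R(V_i,V_j)V_k$ equals
\[V_i\Gamma_{jk}^l-V_j\Gamma_{ik}^l+\Gamma_{jk}^m\Gamma_{im}^l-\Gamma_{ik}^m\Gamma_{jm}^l+o(1).\]
As the $V_i$ converge in $C^1$, this expression converges in distributions to the corresponding component of the curvature of $g_\cll$.

On the other hand, the expression is bounded pointwise by a constant times
\[|\Rm(\hat g)|_{\hat g}=\ep\,|\Rm(g_n)|_{g_n},\]
which tends to zero in $L^2(\omega^3)$ by (\ref{cw}). So the curvature of $g_\cll$ vanishes.
\end{proof}

When the form extends smoothly over a closed manifold, the same conclusion holds without any approximating sequence, even if the foliation is singular.

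\begin{thm}\label{complete}
Let $M$ be closed, and let $\varphi$ be a smooth $F$-harmonic form on $M$ which is of type $\clo_0^+$ on a dense open set. Then $\varphi$ is of type $\clo_0^+$ on $U=\{F\neq0\}$, and every leaf in $U$ is complete and flat.
\end{thm}
\begin{proof}
By continuity $Q=0$ and $q\geq0$ on $M$, which proves the first claim. Fix a compatible metric $g_0=\omega(\cdot,J_0\cdot)$ and view $q$ as a $g_0$-symmetric endomorphism, so that $K=J_0q$. The square root of a smooth nonnegative matrix function is locally Lipschitz \cite[Theorem 5.2.3]{SV}. Thus $\sqrt q$ is Lipschitz on $M$. It is smooth on $U$, where the rank is constant.

Let $X=Kv$ be a $g_\cll$-unit vector at $p\in U$. Then $X=J_0\sqrt q\,w$, where $w=\sqrt q\,v$ is a $g_0$-unit vector. Extend $w$ with $\nabla w(p)=0$. This extends $X$ to a local section of $\cll$ with $|X|+|\nabla X|\leq C$ at $p$, where $C$ does not depend on $p$. Since $\iota_XF=0$ and $\ud F=0$, the flow of $X$ preserves $F$. Therefore $|\nabla_XF|\leq C'|F|$ at $p$.

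So $\log|F|$ is uniformly Lipschitz along the leaves, and $g_0\leq C^2g_\cll$ on $\cll$. A leafwise curve of finite length thus converges to a point of $U$, and a foliation chart shows that this point lies on the same leaf. Hence the leaves are complete. By Calabi's theorem \cite{Ca,CY}, a complete Hessian metric with parallel volume form is flat.
\end{proof}

\begin{cor}
In the setting of Theorem \ref{flat} or \ref{complete}, suppose that $Z=M\setminus U$ has zero 2-dimensional Hausdorff measure. Then $c_2(M)=0$ in real cohomology, and every Calabi-Yau form on $(M,\omega)$ has flat metric.
\end{cor}
\begin{proof}
By Proposition \ref{model}, $c_2$ comes from $H^4(M,U;\rr)$, which is dual to the \v Cech group $\check H^2(Z;\rr)$. This group vanishes, since $Z$ has topological dimension at most one \cite[Chapter VII]{HW}. Now apply (\ref{cw}).
\end{proof}

\section{Rigidity of smooth degenerations}

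In this section we allow the singular set to be large, for instance a hypersurface. The plan is to find a semi-flat structure near the point of maximal curvature, and then to show that it must be flat. We start with two lemmas.

Let $\ep=\ep_n\to0$. Let $f_n$ be functions on Euclidean balls of radii $r_n$, where $\ep^{o(1)}\leq r_n\leq1$. We write $f_n=O^*(\ep^a)$ if, for every $k$ and every $\eta>0$,
\[\|f_n\|_{C^k}\leq\ep^{a-\eta}\quad\text{for all large }n.\]
The point is that $a$ does not depend on $k$. Differentiation preserves the exponent, and exponents add under products. If $f_n=O^*(1)$ and $\inf f_n\geq\ep^{o(1)}$, then all real powers of $f_n$ are $O^*(1)$.

\begin{lemma}\label{interp}
If $f_n$ is uniformly bounded and $f_n=O^*(\ep^{-N})$ for some $N$, then $f_n=O^*(1)$.
\end{lemma}
\begin{proof}
For $k<m$ we have the interpolation inequality
\[\|\nabla^kf\|_\infty\leq C_m\left(r^{-k}\|f\|_\infty+\|f\|_\infty^{1-k/m}\|\nabla^mf\|_\infty^{k/m}\right)\]
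on a ball of radius $r$. Given $k$ and $\eta$, choose $m$ with $Nk/m<\eta$.
\end{proof}

Next, consider a sequence of closed Ricci-flat K\"ahler threefolds with $|\Rm|\leq1$ and parallel holomorphic volume forms $\Omega$ of unit length. Then $|\nabla^k\Rm|\leq C_k$ for all $k$ \cite{Sh}. Choose base points and unitary frames there. Pull the structures back by the exponential maps, which are immersions on the unit ball $\mathbb B\subset\ccc^3$. A subsequence converges smoothly, and we call any structure on $\mathbb B$ obtained in this way a \emph{limit}. No lower bound on the injectivity radius is needed.

Limits are real analytic \cite{DK}. By a diagonal argument they form a compact set in $C^\infty_{\mathrm{loc}}$. Moving the base points shows that the germ of a limit at any point of $\mathbb B$ is isomorphic to the germ of another limit at the origin.

A \emph{marking} of a limit is a triple $X_1,X_2,X_3$ of commuting Killing fields near the origin which preserve $J$ and $\Omega$, and which form an orthonormal basis of a Lagrangian plane at the origin. On a simply connected analytic manifold local Killing fields extend globally \cite{No}, so a marking extends to $\mathbb B$.

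\begin{lemma}\label{calabi}
A limit which admits a marking is flat near the origin.
\end{lemma}
\begin{proof}
Commuting symplectic vector fields have constant pairings $\omega(X_i,X_j)$, so the orbits near the origin are Lagrangian. The functions $g(X_i,X_j)$ and $\Omega(X_1,X_2,X_3)$ are constant along each orbit. Hence the orbits are flat and minimal, and $\nabla_{X_i}X_j=A(X_i,X_j)$. By (\ref{gauss}), the function $\psi=|A|^2$ satisfies
\begin{equation}\label{psi}
\psi\leq C|\Rm|\leq C.
\end{equation}
Since $\nabla X_j$ commutes with $J$, this bounds the 1-jets of the $X_j$ at the origin. The 1-jet of a Killing field solves a linear ODE along curves. So the marked limits form a compact set, and we may choose one for which $\psi(0)$ is largest. Each point near the origin gives another marked limit, after a constant linear change of the $X_i$. Therefore $\psi$ has a local maximum at the origin.

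The fields $X_j^{1,0}$ are holomorphic, commuting and independent. They are thus the coordinate fields of holomorphic coordinates. The Christoffel symbols in these coordinates, viewed as a tensor $\Gamma$, satisfy $\Gamma(X_i^{1,0},X_j^{1,0})=(\nabla_{X_i}X_j)^{1,0}$. So $|\Gamma|^2$ is a fixed positive multiple of $\psi$. For a Ricci-flat K\"ahler metric, Calabi's third order identity (see \cite{PSS} for this form) is
\[\Delta|\Gamma|^2=|\nabla\Gamma|^2+|\bar\nabla\Gamma|^2,\qquad\bar\nabla\Gamma=-\Rm.\]
At the maximum we conclude that $\Rm(0)=0$, and then $\psi(0)=0$ by (\ref{psi}). By maximality, $\psi$ vanishes identically near the origin for every marked limit. Hence $\Gamma=0$ there.
\end{proof}

\begin{thm}\label{rigid}
Let $M$ be closed, and let $\varphi_n$ be Calabi-Yau forms on $(M,\omega)$ converging in $C^\infty(M)$ to $\varphi$. Suppose that $\varphi$ lies in $\clo_0^+$ at some point and that $F(\varphi)$ does not vanish to infinite order at any point. Then all the metrics $g_n$ are flat, and $M$ is finitely covered by a torus.
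\end{thm}
\begin{proof}
By (\ref{cy}) we have $\ep\to0$. By (\ref{cw}) and Bieberbach's theorem, it suffices to exclude $c_2\cdot[\omega]>0$. Assume this inequality. Then $\Lambda=\max|\Rm(g_n)|$ is bounded below by a positive constant. Fix a finite atlas of Darboux charts. In Step 1, balls and norms are those of the charts.

\emph{Step 1. Choice of a base point.} The tensor $q_n$ is bounded in every $C^k$. We have $g_n=q_n/\ep$, and compatibility with $\omega$ gives $g_n^{-1}=-\omega^{-1}g_n\omega^{-1}$. Thus $g_n$, $g_n^{-1}$ and $J_n$ are all $O^*(\ep^{-1})$. The function $|\Rm|^2$ is a fixed polynomial in $g_n^{-1}$ and the 2-jet of $g_n$, so it is $O^*(\ep^{-N})$ for some $N$. Lemma \ref{interp} gives
\[|\Rm|^2/\Lambda^2=O^*(1).\]
Consequently $|\Rm|^2\geq\Lambda^2/2$ on a ball of radius $\rho=\ep^{o(1)}$, and we may assume $\rho\to0$. By (\ref{cw}) we get $\Lambda^2\rho^6\leq C$, so $\Lambda=\ep^{o(1)}$.

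By compactness, the order of vanishing of $F(\varphi)$ is bounded by some $m$. For large $n$ the $m$-jet of $F_n$ is therefore uniformly bounded below. Taylor's formula shows that the supremum of $|F_n|$ on our ball is at least $c\rho^m-C\rho^{m+1}$. We obtain points $p_n$ with
\begin{equation}\label{point}
|\Rm(g_n)|^2(p_n)\geq\Lambda^2/2,\qquad|F_n(p_n)|\geq\ep^{o(1)}.
\end{equation}

\emph{Step 2. An almost homogeneous Lagrangian disc.} A nonzero primitive 3-form cannot vanish on all Lagrangian planes, because the primitive 3-vectors form an irreducible representation of the symplectic group. So there is a Lagrangian plane at $p_n$ on which $F_n$ has norm at least $c|F_n(p_n)|$. In the chart, take an affine disc $\Sigma$ in this plane, centered at $p_n$. We may choose its radius to be $\ep^{o(1)}$ and still have $|F_n|_\Sigma|\geq\ep^{o(1)}$ throughout. Use Euclidean coordinates on $\Sigma$.

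The metric $a=q_n|_\Sigma$ is bounded in every $C^k$. By (\ref{phase}), $\det a\geq\ep^{o(1)}$, and hence
\[a^{-1}=O^*(1),\qquad\ud\theta=O^*(\ep).\]
Rescale to $\tilde g=\Lambda g_n$, which has $|\Rm|\leq1$. Then $\tilde g|_\Sigma=\kappa^{-2}a$ with $\kappa=\sqrt{\ep/\Lambda}=\ep^{1/2+o(1)}$. The Gram-Schmidt process gives a $\tilde g$-orthonormal frame
\[e_i=\kappa\,b_i^j\p_j,\qquad b,\ b^{-1}=O^*(1).\]
In this frame the intrinsic connection coefficients of $\Sigma$, its curvature, and the derivatives $e_i\theta$ are all $O^*(\ep^{1/2})$. By (\ref{gauss}), the second fundamental form of $\Sigma$ for $\tilde g$ is uniformly bounded.

Now let $f$ be any one of the components $A_{ijk}=\tilde g(\nabla_{e_i}e_j,Je_k)$, or any component of $\nabla^l\Rm(\tilde g)$ in the frame $(e_i,Je_i)$. We have seen that $f$ is uniformly bounded. It is also a fixed polynomial in the jets of $\tilde g$, $\tilde g^{-1}$, $J$ and $e_i$, so $f=O^*(\ep^{-N})$ for some $N$ depending on $l$. By Lemma \ref{interp}, $f=O^*(1)$. Therefore
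\begin{equation}\label{slow}
e_if=O^*(\ep^{1/2}).
\end{equation}

\emph{Step 3. Construction of a marking.} Take a limit of $\tilde g$ based at $p_n$. By (\ref{point}) it has $|\Rm|^2(0)\geq1/2$. Parametrize a part of $\Sigma$ by
\[\tau_n(s)=p_n+\kappa\,s^ib_i^j(p_n)\p_j,\qquad|s|\leq1/2.\]
This stays in $\Sigma$ for large $n$, since $\kappa|b|$ is much smaller than its radius. The coefficients of $\p\tau_n/\p s^i$ in the frame $e_j$ tend smoothly to $\delta_i^j$. By Step 2, the lifts of $\tau_n$ and of the frames to $\mathbb B$ converge smoothly along a subsequence. We obtain a Lagrangian immersion $\tau$ with an orthonormal frame $e_i$ such that
\begin{equation}\label{frenet}
\frac{\p\tau}{\p s^i}=e_i,\qquad\nabla_{e_i}e_j=A_{ijk}Je_k.
\end{equation}
The number $\Omega(e_1,e_2,e_3)$ is independent of $s$. By (\ref{slow}), so are the $A_{ijk}$ and the components of every $\nabla^l\Rm$.

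For small $s$, let $T_s$ be the complex linear map taking the frame at $\tau(0)=0$ to the frame at $\tau(s)$. Put $\Phi_s=\exp_{\tau(s)}\circ T_s\circ\exp_0^{-1}$. The Taylor series of a metric in normal coordinates is determined by the tensors $\nabla^l\Rm$ at the center. By analyticity, $\Phi_s$ is an isometry near the origin. It preserves the parallel tensors $J$ and $\Omega$, since $T_s$ does.

Along a ray in the parameter space, (\ref{frenet}) is an ODE with constant coefficients $A_{ijk}$, and it is preserved by holomorphic isometries. By uniqueness, $\Phi_s$ takes the frame at $\tau(s')$ to the frame at $\tau(s+s')$. Hence $\Phi_s\Phi_{s'}=\Phi_{s+s'}$. The generators of this local $\rr^3$-action equal $e_i$ at the origin, so they form a marking. Lemma \ref{calabi} now contradicts $|\Rm|^2(0)\geq1/2$.
\end{proof}

When the limit has no singularities we can identify it.

\begin{thm}\label{linear}
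Let $M$ be closed, and let $\varphi$ be of type $\clo_0^+$ on all of $M$. If $\varphi$ is a $C^\infty$ limit of Calabi-Yau forms, then a finite cover of $M$ is a torus $\rr^6/\text{lattice}$ on which $\omega$ and $\varphi$ have constant coefficients. Conversely, every constant form in $\clo_0^+$ on a linear symplectic torus is such a limit.
\end{thm}
\begin{proof}
For the converse, use $\ud x_j\wedge\sigma_j-s^2\ud x_1\wedge\ud x_2\wedge\ud x_3$ in linear Darboux coordinates and let $s\to0$.

For the direct statement, Theorem \ref{rigid} lets us pass to the cover given by the maximal normal abelian subgroup of $\pi_1(M)$. Each Calabi-Yau structure is then a flat complex torus. Choose a multivalued flat holomorphic coordinate $z=z_n$ with values in $\ccc^3$, such that
\[q_n=\sum|\ud z^j|^2,\qquad\ep\,\omega=\sum\ud\re z^j\wedge\ud\im z^j.\]
In particular $\ud z$ is uniformly bounded.

In an adapted chart, use the notation $Y_j,V_j,a$ from the proof of Theorem \ref{flat}. The Cauchy-Riemann equations say $V_jz=i\ep Y_jz$. On each slice $\{x=\text{const}\}$ the map $z$ is an isometric Lagrangian immersion for the metric $a$. Thus $\Delta_az=i\,a^{jk}(Y_j\theta)Y_kz$, where $\ud\theta/\ep$ is bounded in $C^\infty$ by (\ref{phase}). Adding these equations gives
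\[\Big(\Delta_a+\sum V_j^2\Big)z=i\ep\Big(\ep^{-1}a^{jk}(Y_j\theta)Y_k+\sum V_jY_j\Big)z.\]
A partition of unity turns this into a global equation
\begin{equation}\label{ell}
L_nz=i\ep P_nz.
\end{equation}
Here $L_n$ and $P_n$ are real second order operators annihilating constants, $P_n$ has coefficients bounded in $C^\infty$, and $L_n$ converges smoothly to an elliptic operator $L$. By elliptic estimates $\ud z_n$ is bounded in $C^\infty$. A subsequence converges to $\ud z_\infty$, which satisfies $Lz_\infty=0$ and has rank three, because $q(\varphi)$ does.

Let $\ell_n:H_1(M;\rr)\to\ccc^3$ be the period map of $\ud z_n$, with limit $\ell_\infty$. A real linear combination of the components of $z_\infty$ with zero periods is constant, by the maximum principle. So $\ell_\infty$ has rank at least three.

The map $\ell_n/\sqrt\ep$ is symplectic for the fixed form $[\omega]$ on $H_1(M;\rr)$. By the Cartan decomposition of the symplectic group, after a unitary change of $z_n$ the map $\ell_n$ has singular values $t_1,t_2,t_3\geq\sqrt\ep$ along $\rr^3$ and $\ep/t_1,\ep/t_2,\ep/t_3$ along $i\rr^3$. The last three tend to zero, so the rank bound shows that the $t_j$ are bounded below. Hence $\xi=\im z/\ep$ has bounded periods.

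The imaginary part of (\ref{ell}) is $L_n\xi=P_n\re z$, and its right hand side is bounded in $C^\infty$. The only functions on $M$ in the kernel of $L$ are constants. Elliptic estimates therefore bound $\ud\xi$ in $C^\infty$. Along a subsequence, the six closed forms $\ud\re z^j,\ud\xi^j$ converge smoothly. Their limits form a coframe, since $\omega=\sum\ud\re z^j\wedge\ud\xi^j$. Each $\varphi_n$ has constant coefficients in its coframe, so the same holds for $\varphi$. Integrating the limiting closed coframe identifies $M$ with a linear torus.
\end{proof}

\begin{rmk}
Some nonvanishing of $F(\varphi)$ is needed in Theorem \ref{rigid}. On $\mathrm{K3}\times T^2$, the Calabi-Yau forms $\im\big(\Omega_{\mathrm{K3}}\wedge(s\,\ud x+i\,\ud y)\big)$ converge smoothly as $s\to0$ to a nowhere vanishing form with $F\equiv0$. We do not know whether the theorem holds assuming only $F(\varphi)\not\equiv0$. Nor do we know whether zeros of finite order can occur when $M$ is a torus.
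\end{rmk}

\section{Local degenerations and the SYZ conjecture}

By Proposition \ref{normal}, every convex solution of the real Monge-Amp\`ere equation occurs locally on the leaves of some $F$-harmonic form. The next result shows that all of them occur in degenerations. So the hypothesis that $M$ is closed cannot be dropped from Theorem \ref{flat}.

\begin{thm}\label{local}
Let $\varphi$ be $F$-harmonic of type $\clo_0^+$. Every point has a neighborhood on which $\varphi$ is a $C^\infty$ limit of Calabi-Yau forms for the same symplectic form.
\end{thm}
\begin{proof}
Let $u$ be as in Proposition \ref{normal}, and let $v(\xi,y)$ be its Legendre transform in $x$. Thus $\xi_j=u_{x_j}$ and $x_j=v_{\xi_j}$. In the coordinates $(\xi,y)$,
\[\omega=\ud(v_{\xi_j}\ud y^j),\qquad\varphi=\ud\xi_j\wedge\sigma_j,\qquad\det(v_{\xi_j\xi_k})=1.\]
We may assume that the given point has $y=0$ and that $v$ is smooth on $\bar B\times B'$ for small balls $B,B'$. Choose a smooth map $\chi:T^3\to B'$ equal to the identity near $0$. Replacing $v$ by $v(\xi,\chi(y))$, we may assume that $v$ is defined on $\bar B\times T^3$.

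For small $s>0$ put $z_j=s\xi_j+iy^j$. Consider the Dirichlet problem
\begin{equation}\label{ma}
\det\left[(\p_{\xi_j}-is\p_{y^j})(\p_{\xi_k}+is\p_{y^k})w\right]=1,\qquad w=v\ \text{ on }\p B\times T^3.
\end{equation}
Fix $\alpha\in(0,1)$. Let $\|f\|_{m,l}$ be the sum, over $|\beta|\leq l$, of the $C^{m,\alpha}$ norms of $\p_y^\beta f$. The H\"older norms are taken on $\bar B\times\rr^3$ in the rescaled variables $(\xi,y/s)$, while $\p_y$ is not rescaled. Multiplication is bounded in these norms, uniformly in $s$. The function $v$ solves (\ref{ma}) up to an error $O(s)$ in each of them.

In the rescaled variables, the linearization of (\ref{ma}) at $v$ is uniformly elliptic and has no zeroth order term. Its coefficients are bounded in each norm. Applied to $|\xi|^2$ it gives a function bounded below by a positive constant. The maximum principle and Schauder estimates therefore show that its Dirichlet inverse is bounded from $\|\cdot\|_{m,0}$ to $\|\cdot\|_{m+2,0}$, uniformly in $s$. Differentiating in the tangential variables $y$ and using induction gives the same bound for every $l$.

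The contraction mapping principle now yields a solution $w_s$ with $\|w_s-v\|_{m+2,l}=O(s)$. By uniqueness near $v$ in $\|\cdot\|_{2,0}$, the solution does not depend on $(m,l)$ for small $s$. Thus $w_s\to v$ smoothly. The forms
\[\omega_s=2is\,\p\bar\p w_s=\ud\big(\p_{\xi_j}w_s\,\ud y^j-s^2\p_{y^j}w_s\,\ud\xi_j\big)\]
are K\"ahler and converge to $\omega$ near the given point. By (\ref{ma}),
\[\varphi_s=-s^{-1}\re(\ud z_1\wedge\ud z_2\wedge\ud z_3)=\ud\xi_j\wedge\sigma_j-s^2\ud\xi_1\wedge\ud\xi_2\wedge\ud\xi_3\]
is a Calabi-Yau form for $\omega_s$, and it converges to $\varphi$. On a smaller neighborhood, Moser's argument gives embeddings converging smoothly to the identity which pull $\omega_s$ back to $\omega$. The pull-backs of $\varphi_s$ are the required forms.
\end{proof}

By Theorem \ref{rigid}, it is natural to ask for convergence only on a dense open set. Suppose that the limit there is a Lagrangian torus fibration. The SYZ picture suggests that there are special Lagrangian tori near its fibers, and that its base has a Monge-Amp\`ere metric. Neither follows from convergence alone.

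In both examples $M=\rr^6/\zz^6$ and $\omega=\ud x_j\wedge\ud y^j$. We use the following observation. If $\ud z_1,\ud z_2,\ud z_3$ are closed complex 1-forms with $\sum\ud\re z_j\wedge\ud\im z_j$ a positive constant multiple of $\omega$, then they define a flat K\"ahler structure compatible with $\omega$, for which they are parallel.

\begin{ex}
Let $s=e^{-7n}$, and put $\eta^1=y^1+x_1/n$, $\eta^2=y^2$, $\eta^3=y^3$. Choose a cutoff $\chi_n$ with compact support in $(0,1)$ which equals $1$ on $[1/n,1-1/n]$. The function
\[P=\chi_n(\eta^2)\,e^{2\pi n(\eta^2-1)}\cos(2\pi n\eta^1),\qquad0\leq\eta^2\leq1,\]
is smooth on $M$. With $P_j=\p P/\p\eta^j$, set
\[\alpha_j=s\,\ud x_j+\ud P_j,\qquad\ud z_j=\alpha_j+i\,\ud\eta^j.\]
Then $\alpha_j\wedge\ud\eta^j=s\omega$, so $\varphi_n=-s^{-1}\re(\ud z_1\wedge\ud z_2\wedge\ud z_3)$ is a Calabi-Yau form. Where $\chi_n=1$, the function $P$ is harmonic in $\eta$, and hence
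\[\varphi_n=\ud x_j\wedge\sigma_j(\eta)-\alpha_1\wedge\alpha_2\wedge\ud x_3.\]
Here $\sigma_j(\eta)$ is $\sigma_j$ with $\eta$ in place of $y$. It follows that $\varphi_n\to\ud x_j\wedge\sigma_j$ in $C^\infty_{\mathrm{loc}}$ on the dense open set $\{0<y^2<1\}$. The leaves are the torus fibers of $y$.

Let $B$ be a ball of radius less than $1/2$ in the base, with closure in $\{0<y^2<1\}$. We claim that for large $n$ the set $y^{-1}(B)$ contains no closed minimal 3-dimensional submanifold. In particular it contains no special Lagrangian torus.

Suppose $S$ is a connected one. The functions $y^2$, $y^3$ and
\[\zeta=y^1-\frac{P_1}{ns}\]
are single valued on $y^{-1}(B)$. Their differentials are parallel, since $\ud\zeta=\ud\eta^1-\alpha_1/(ns)$. They are therefore harmonic on $S$, hence constant. So $S$ is totally geodesic, with tangent bundle $\ker(\ud\zeta,\ud y^2,\ud y^3)$, and $\ud\eta^1$ restricts to a nonzero parallel form on it. Along a suitable geodesic of $S$, the function $\sin(2\pi n\eta^1)$ takes both values $\pm1$. But on $S$ we have
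\[y^1=\zeta-2\pi e^{2\pi n(y^2-1)+7n}\sin(2\pi n\eta^1).\]
Thus $y^1$ oscillates by at least $4\pi$, which is impossible in $B$.
\end{ex}

\begin{ex}
Let $W$ be the cube $(-\frac12,\frac12)^3$ with the origin removed, and put $r=|y|$. Choose smooth functions $f_n$ on $T^3$ which equal $f=r^{1/2}$ on compact sets exhausting $W$. The forms
\[\ud z_j=\ud x_j+n\,\ud(\p_jf_n)+i\,\ud y^j\]
define a flat structure, and $\varphi_n=n^{-1}\im(\ud z_1\wedge\ud z_2\wedge\ud z_3)$ is a Calabi-Yau form. Where $f_n=f$, we have
\[\varphi_n=n\,e_2(\nabla^2f)\,\nu+H^{ij}\ud x_i\wedge\sigma_j+O(1/n),\qquad H=(\Delta f)I-\nabla^2f,\]
with $e_2$ the second elementary symmetric function of the eigenvalues. The eigenvalues of $\nabla^2f$ are $r^{-3/2}(-\frac14,\frac12,\frac12)$. So $e_2=0$, and $H$ has eigenvalues $r^{-3/2}(1,\frac14,\frac14)$. Hence $\varphi_n$ converges in $C^\infty_{\mathrm{loc}}$ on the dense open set $y^{-1}(W)$ to a form of type $\clo_0^+$ with torus leaves.

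By (\ref{H}), the metric $q$ on the base is conformal to
\[T=4\sum(\ud y^j)^2-3\,\ud r^2.\]
In the action coordinates $y$, the tensor $T$ has constant determinant. It is not a Hessian, because $\p_kT_{ij}-\p_iT_{kj}=3(r_kr_{ij}-r_ir_{kj})\neq0$. So no metric conformal to $q$ is the Hessian of a solution of the real Monge-Amp\`ere equation with constant right hand side. This applies in particular to the $L^2$-metric defined by the fibers, which is a constant multiple of $H^{-1}$.

All the K\"ahler structures in this example are isomorphic to the square torus, through the symplectomorphisms $x\mapsto x+n\nabla f_n$. Thus a limit of type $\clo_0^+$ on a dense open set does not by itself indicate a large complex structure limit.
\end{ex}

\end{document}
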